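# Mode ordering and avoided-crossing gaps in the two-gas model of a trapped Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** The spectrum of a condensate coupled to an isothermal hydrodynamic cloud has been computed numerically for a spherical trap. We treat it analytically for an arbitrary harmonic trap. We prove that the out-of-phase dipole mode lies strictly below the trap frequency whenever the two gases are locally miscible. In the Thomas-Fermi limit we find all frequencies to first order in the scattering length $a$. The gap at an avoided crossing of a condensate mode of polynomial degree $d$ is of order $a^{(d+4)/5}$, and we determine its coefficient. For a spherical trap the gaps are given in closed form for all quantum numbers and any condensate radius.

## 1. Introduction

The collective frequencies of a partly condensed gas shift markedly with temperature. At JILA the $m=2$ mode moved down and the $m=0$ mode moved sharply up [1]. At MIT the condensate oscillated against the thermal cloud at 17.26(9) Hz in a trap of 18.04(1) Hz [2]. Bach, Brewczyk and Rzążewski [3] studied such shifts in a two-gas model. They computed the $l=0$ and $l=1$ spectra of a spherical trap, found avoided crossings, and conjectured that these cause the observed shifts. They also reported that the zero-frequency mode acquires a nonzero frequency.

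The JILA data have since been explained by calculations in which the drive also acts on the thermal cloud [4,5]. In the hydrodynamic regime, the coupled modes of trapped gases have been treated variationally or numerically [6–9]. Exact solutions are known for each gas alone and for some in-phase modes [6,10–12]. The gap of an avoided crossing is known analytically for the uniform gas [13]. We know of no corresponding formula for the general modes of a trap.

This paper derives three results for the model of [3]:

- an ordering of the lowest modes and a bound on their frequencies, with no expansion in the interaction, Eq. (22);
- the whole weak-coupling spectrum of a triaxial trap, Eq. (23), and the gaps at its crossings, Eq. (24);
- the positions and gaps of the crossings in a spherical trap at arbitrary condensate radius, Eqs. (27) and (28).

Section 2 brings the model to a symmetric form. Section 3 develops the methods, and Section 4 derives the results.

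## 2. Two-gas model in an anisotropic trap

We set the atomic mass and $k_BT$ equal to one and absorb the coupling constant into both densities. With $V=\frac12\sum_i\omega_i^2x_i^2$, the equations of [3] are

$$
\begin{aligned}
i\hbar\,\partial_t\Psi&=\left[-\tfrac{\hbar^2}{2}\nabla^2+V+|\Psi|^2+2n\right]\Psi,\\
\partial_tn&=-\nabla\cdot(n\mathbf v),\\
\partial_t\mathbf v&=-\nabla\left[\ln n+V+\tfrac12v^2+2|\Psi|^2\right].
\end{aligned}\tag{1}
$$

From now on $\rho=\psi^2$ and $n$ denote the ground-state densities of the condensate and the cloud. They obey

$$
h\psi=0,\qquad h=-\tfrac{\hbar^2}{2}\nabla^2+V+\rho+2n-\mu,\qquad n=z\,e^{-V-2\rho},\tag{2}
$$

with a constant $z$. We consider bounded ground states $\psi>0$ that share the symmetry of the trap and satisfy

$$
\varepsilon:=\max n<\tfrac14 .\tag{3}
$$

This is the condition of local miscibility. For the parameters of [3], $\varepsilon$ is a few percent.

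In the Thomas-Fermi (TF) limit the term with $\hbar^2$ is dropped, and the condensate fills an ellipsoid $D=\{V<s\}$. Outside it $n=\varepsilon e^{s-V}$, so $z=\varepsilon e^s$. Inside,

$$
\ln\frac n\varepsilon-4(n-\varepsilon)=V-s,\qquad
\frac{dn}{dV}=\frac{n}{1-4n},\qquad
\frac{d\rho}{dV}=-\frac{1-2n}{1-4n}.\tag{4}
$$

Consider an oscillation of frequency $\omega$, and put $\lambda=\omega^2$. Let $\nabla\varphi$ and $\nabla\chi$ be the displacement fields of the two gases. The density changes are

$$
\rho_1=-\nabla\cdot(\rho\nabla\varphi),\qquad n_1=-\nabla\cdot(n\nabla\chi).\tag{5}
$$

After constants are absorbed into $\varphi$ and $\chi$, the linearized Euler equations read

$$
\lambda\varphi=\rho_1+\frac1{2\psi}h\frac{\rho_1}{\psi}+2n_1,\qquad
\lambda\chi=\frac{n_1}{n}+2\rho_1 .\tag{6}
$$

Solving for the densities gives

$$
\rho_1=\lambda K(\varphi-2n\chi),\qquad n_1=\lambda n\chi-2n\rho_1,\tag{7}
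$$

$$
K=\psi\left[\tfrac12h+\rho(1-4n)\right]^{-1}\psi,\qquad K_{\rm TF}=\frac{1_D}{1-4n}.\tag{8}
$$

Here $1_D$ is the indicator function of $D$. The inverse in (8) is bounded and positive, because $h\ge0$ has a discrete spectrum and (3) holds.

Equations (5) and (7) form the symmetric eigenproblem $A=\lambda B$ for the quadratic forms

$$
A=\int\rho|\nabla\varphi|^2+\int n|\nabla\chi|^2,\qquad
B=\int n\chi^2+\int(\varphi-2n\chi)\,K(\varphi-2n\chi).\tag{9}
$$

Two known operators serve as references.

- The operator $L=-\nabla^2+\nabla V\cdot\nabla$ describes the cloud alone. Its eigenfunctions are products of Hermite polynomials, with eigenvalues $\sum_ik_i\omega_i^2$.
- The operator $L_c=-\nabla\cdot[(1-V)\nabla]$ on $E=\{V<1\}$ describes the TF condensate alone [10,11]. It is symmetric and does not raise the degree of a polynomial. Its eigenfunctions can therefore be taken to be polynomials, each orthogonal on $E$ to all polynomials of lower degree. Comparison with the spherical spectrum shows that the eigenvalues of degree $d$ are at least $d\min_i\omega_i^2$.

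The density $n$ lies between two multiples of $e^{-V}$. In the TF limit $\rho$ lies between two multiples of $s-V$. In the full model $\int\rho|\nabla\varphi|^2=2\hbar^{-2}\int\psi\varphi\,h\,\psi\varphi$. Since $L$, $L_c$ and $h$ have compact resolvents, the positive form $B$ is compact relative to $A+B$. The spectrum is thus real, nonnegative and discrete.

The form $A$ vanishes exactly when $\varphi$ and $\chi$ are constant. There are therefore exactly two zero modes at every temperature allowed by (3), and one of them is the phase mode of the condensate. The nonzero frequency reported for that mode in [3] is not a property of Eqs. (1).

## 3. Analytical approach

### Sign of the lowest mode

Let $P$ be one of the polynomials $x_i$, $x_ix_j$ with $i\ne j$, or $x_1x_2x_3$. In an axially symmetric trap we also allow $\mathrm{Im}(x_1+ix_2)^m$ and $x_3\,\mathrm{Im}(x_1+ix_2)^m$ with $m\ge1$. Each of them satisfies

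$$\nabla^2P=0,\qquad \nabla V\cdot\nabla P=\lambda_PP$$

with a constant $\lambda_P$. The *class of $P$* consists of the modes that are odd under reflection in every nodal plane of $P$. Such a mode is determined by its values on one connected component $\Omega$ of $\{P>0\}$, and it vanishes on the walls of $\Omega$.

We use an argument of Perron-Frobenius type. On $\Omega$ the operator $K$ preserves positivity. In the TF limit this is evident. In the full model it holds because a positive definite Schrödinger operator has a positive Dirichlet Green function.

Let $(\varphi,\chi)$ minimize $A/B$ in the class, with minimum $\lambda_->0$. Replace it on $\Omega$ by $(|\varphi|,-|\chi|)$. Then $A$ is unchanged, and $B$ does not decrease because $|\varphi-2n\chi|\le|\varphi|+2n|\chi|$. The new pair is therefore also an eigenmode, and for it (7) gives $\rho_1\ge0$ and $n_1\le0$.

By (5), $|\varphi|$ and $|\chi|$ are then nonnegative weak supersolutions of locally uniformly elliptic equations. By the strong maximum principle [14], each is either strictly positive or identically zero. If $\chi\equiv0$, then $n_1=0$, and (7) gives first $\rho_1=0$ and then $\varphi=0$, which is impossible. Hence $|\chi|>0$. It follows that $\rho_1>0$, and so $|\varphi|>0$.

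Eigenmodes are continuous by elliptic regularity. If two independent minimizers existed, some combination of them would have $\chi=0$ at a point of $\Omega$, which has just been excluded. Thus **$\lambda_-$ is simple in its class, and its mode has $\rho_1>0>n_1$ on $\Omega$** wherever the condensate is present.

### Reduction at weak coupling

The rest of this section concerns the TF limit. Put $Z=\int e^{-V}$ and

$$
\kappa=\frac1Z\int(\rho+n)=2\zeta(3)\,\frac a\Lambda\left(\frac{T_c}{T}\right)^3,\tag{10}
$$

where $\Lambda$ is the thermal de Broglie wavelength and $T_c$ is the ideal-gas critical temperature. We let $\kappa\to0$ at fixed positive condensed and thermal fractions $f_c$ and $f_T$. Integrating the ground-state densities gives

$$
z=\kappa f_T\,[1+O(\kappa)],\qquad s^{5/2}=\Gamma(\tfrac72)\,\kappa f_c\,[1+O(\kappa)].\tag{11}
$$

With $\delta=\sqrt s$, the quantities $\kappa$, $z$ and $\varepsilon$ are all of order $\delta^5$.

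Set $x=\delta\xi$, $\varphi=\delta^{-3/2}\Phi(\xi)$, $\chi=(zZ)^{-1/2}X(x)$ and $d\gamma=Z^{-1}e^{-V}dx$. Then

$$
\begin{aligned}
A&=\int_E(1-V)\,\tau\,|\nabla\Phi|^2d\xi+\int e^{-2\rho}|\nabla X|^2d\gamma,\\
B&=\int_E\frac{(\Phi-2\eta wX)^2}{1-4n}\,d\xi+\int e^{-2\rho}X^2d\gamma,
\end{aligned}\tag{12}
$$

where $1-V$ means $1-V(\xi)$ and

$$\tau=\frac{\rho}{s-V(x)},\qquad w=\frac nz,\qquad \eta=\left(\frac{z\delta^3}{Z}\right)^{1/2}=O(\delta^4).$$

By (4), inside $D$ the functions $n$ and $\tau-1$ are $O(\varepsilon)$, and $w=e^{V(x)}+O(\delta^2)$. These estimates also hold for all $x$-derivatives.

Let $A_0,B_0$ be the forms (12) with $\tau=1$ and $\rho=n=\eta=0$. They describe $L_c\oplus L$, and we use $A_0+B_0$ as the squared norm. The perturbation is $W=(A-\lambda B)-(A_0-\lambda B_0)$.

The Hölder and Sobolev inequalities give $\int_EX^2d\xi\le C\delta^{-1}\|X\|^2$. The cross term of $W$ therefore has norm $O(\eta\delta^{-1/2})=O(\delta^{7/2})$. Since $\rho=O(\delta^2)$, we have $\|W\|=O(\delta^2)$. If $e$ is a fixed polynomial eigenmode, the small volume of $D$ improves this to $\|W(e,\cdot)\|=O(\delta^{7/2})$.

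We now make the standard Schur reduction. Choose a small fixed interval around an unperturbed level $\lambda_0>0$. Let $e_i$ be the $B_0$-orthonormal unperturbed modes with eigenvalues $\lambda_i$ in that interval, and let $\mathcal Q$ be their orthogonal complement. For small $\delta$ the form $A-\lambda B$ is invertible on $\mathcal Q$.

There is thus a unique $u_j=e_j+v_j$ with $v_j\in\mathcal Q$ and $(A-\lambda B)(u_j,\mathcal Q)=0$. It satisfies $\|v_j\|=O(\delta^{7/2})$. The exact eigenvalues are the points at which the symmetric matrix

$$
S_{ij}(\lambda)=(A-\lambda B)(e_i,u_j)=(\lambda_i-\lambda)\delta_{ij}+W(e_i,e_j)+O(\delta^7)\tag{13}
$$

is singular. Because $\partial_\lambda S_{ij}=-B(u_i,u_j)=-\delta_{ij}+o(1)$, each eigenvalue of $S$ has exactly one zero. For two levels the distance between the zeros is

$$
\Delta\lambda=[1+o(1)]\sqrt{(S_{11}-S_{22})^2+4S_{12}^2},\tag{14}
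$$

with $S$ evaluated at the lower zero.

### The coupling at a crossing

Fix a symmetry class that contains just two modes near $\lambda_0$: a condensate mode $e_1=(\Phi_0,0)$ of degree $d$, and a thermal mode $e_2=(0,X_0)$. Let $\lambda$, $\lambda_1$ and $\lambda_2$ lie within $O(\delta^5)$ of $\lambda_0$, so that $S_{22}=O(\delta^5)$.

The coupling $S_{12}$ will turn out to be of order $\delta^{d+4}$. For $d\ge3$ this is no larger than the error in (13), so a finer estimate is needed.

Write $u_2=(\eta\Theta,X)$, where $\Theta\perp\Phi_0$ and $X-X_0\perp X_0$. Its defining equations are

$$
\begin{aligned}
(L-\lambda)X&=S_{22}X_0+1_DF,\\
F&=-2\nabla\rho\cdot\nabla X-2\lambda z\,\frac{\Theta-2wX}{1-4n}+S_{22}(e^{2\rho}-1)X_0,
\end{aligned}\tag{15}
$$

$$
(L_c-\lambda)\Theta=\nabla\cdot[(1-V)(\tau-1)\nabla\Theta]+\lambda\frac{4n\Theta-2wX}{1-4n}+\frac{S_{12}}{\eta}\Phi_0 .\tag{16}
$$

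Thus $X=X_0+R\,1_DF$, where $R$ is the resolvent of $L$ with the resonant Hermite modes removed.

We show that inside $D$ both $X$ and $\Theta$ have Taylor expansions in $x$ with bounded coefficients. For a space $Y$ of functions on $E$ and an integer $\nu\ge0$, define

$$
\|f\|_{\nu,Y}=\inf\left\{|p|+\|g\|_Y:\ f(\xi)=p(\delta\xi)+\delta^\nu g(\xi),\ \deg p<\nu\right\}.\tag{17}
$$

Here $|p|$ is the sum of the moduli of the coefficients of the polynomial $p$, and $p=0$ when $\nu=0$. We take for $Y$ the spaces $L^2$ and $H^1$, the form domain $H_c$ of $L_c$, and its dual. The following facts hold uniformly in $\delta$.

1. Two bounded representations of the same $f$ have polynomial parts that differ by $O(\delta)$. Indeed, their coefficients of degree $k<\nu$ differ by $O(\delta^{\nu-k})$.
2. Multiplication by a function of $x$ with bounded derivatives is a bounded operation, by Taylor's formula.
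3. A bounded operator that maps polynomials to polynomials without raising their degree remains bounded in the norms (17). This covers the reduced resolvent of $L_c$, and the scale-invariant operator $\nabla V\cdot\nabla$ from $H^1$ to $L^2$.

Consider the first term on the right of (16). A term of degree $k$ in the Taylor expansion of $\tau-1$ carries a factor $\varepsilon\delta^k$ and raises the degree by at most $k$. This operator therefore has norm $O(\varepsilon)$ from $H_c$ to its dual, in the norms (17). Applying the reduced resolvent to (16) and absorbing the $O(\varepsilon)$ terms gives

$$\|\Theta\|_{\nu,H_c}\le C\|X\|_{\nu,L^2},\qquad\text{and hence}\qquad \|F\|_{\nu,L^2}\le C\left(1+\|X\|_{\nu,H^1}\right).$$

To estimate $R$ we use two classical results.

- By Hadamard's construction [15], its kernel near the origin is $G(x,x')/|x-x'|+\tilde G(x,x')$. Here $G$ is smooth, with Taylor coefficients fixed by the transport equations, and $\tilde G$ has any prescribed number of bounded derivatives.
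- By the theorem of Ferrers and Dyson [16], a polynomial density of degree $k$ on an ellipsoid has a Newtonian potential that is a polynomial of degree at most $k+2$ inside the ellipsoid.

Let $q(x)$ be homogeneous of degree $k$, and let $G_i$ be the part of $G$ of degree $i$. Its contribution to $R1_Dq$ is

$$\delta^{k+i+2}\int_E\frac{G_i(\xi,\xi')\,q(\xi')}{|\xi-\xi'|}\,d\xi' .$$

The integral is a polynomial in $\xi$ of degree at most $k+i+2$. Written in terms of $x$, the contribution has a part of top degree that is independent of $\delta$, and all its other coefficients are $O(\delta)$. The kernel $\tilde G$ contributes a function of $x$ whose derivatives are $O(\delta^3)$. Up to $O(\delta)$, the polynomial part of $R1_Dq$ is therefore a truncation of the formal series

$$
\mathcal Nq=\sum_{i\ge0}\left[\int_E\frac{G_i(\xi,\xi')\,q(\xi')}{|\xi-\xi'|}\,d\xi'\right]_{k+i+2},\tag{18}
$$

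where $[\cdot]_j$ selects the homogeneous part of degree $j$.

The remainders are controlled by the kernels $|\xi-\xi'|^{-1}$ and $|\xi-\xi'|^{-2}$, which are bounded on $L^2(E)$. Altogether,

$$
\|R1_DF\|_{0,H^1}\le C\delta^2\|F\|_{0,L^2},\qquad
\|R1_DF\|_{\nu+2,H^1}\le C\|F\|_{\nu,L^2}.\tag{19}
$$

The first inequality, with the bound on $F$, shows that $\|X\|_{0,H^1}$ is bounded. The second then shows by induction that $\|X\|_{\nu,H^1}$ and $\|\Theta\|_{\nu,H_c}$ are bounded for each $\nu$.

By (4) and (15), we now have $F=2\nabla V\cdot\nabla X+O(\delta^5)$ in these norms. By fact 1, the polynomial part of $X$ agrees up to $O(\delta)$ with the formal solution of

$$
X_*=X_0+\mathcal N\,(2\nabla V\cdot\nabla X_*).\tag{20}
$$

Since $\mathcal N$ raises the degree by at least two, this equation fixes each term of $X_*$ in finitely many steps.

Finally, multiply (16) by $\Phi_0$ and integrate over $E$. The left side vanishes. On the right, $\Phi_0$ annihilates all polynomials of degree below $d$, so the terms with $\Theta$ contribute $O(\varepsilon\delta^d)$. Using $w=e^V+O(\delta^2)$, we obtain

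$$
S_{12}=2\lambda_0\,\eta\,\delta^d\left\{\int_E\Phi_0\,[e^VX_*]_d\,d\xi+O(\delta)\right\}.\tag{21}
$$

## 4. Results

### The out-of-phase modes lie lowest

The pair $(P,P)$ is an exact in-phase mode with eigenvalue $\lambda_P$ (compare [6,12]). For $P=x_i$ this is Kohn's theorem, and it follows in the full model by differentiating (2) with respect to $x_i$. For the other $P$ it follows in the TF limit by applying $\nabla P\cdot\nabla$ to the equilibrium conditions.

In either case (7) gives

$$-\nabla P\cdot\nabla\rho=\lambda_PK[(1-2n)P].$$

Hence $-P\,\nabla P\cdot\nabla\rho$ is a nonnegative weight. Its integral is $I_c=\int\rho|\nabla P|^2$. Let $\bar n>0$ be the mean of $n$ with this weight, and put $I_T=\int n|\nabla P|^2$.

On the trial pairs $(t_1P,t_2P)$, the form $B-A/\lambda_P$ has $(1,1)$ in its kernel. It therefore equals $c\,(t_1-t_2)^2$, where

$$c=2\int P\,K(nP)\ \ge\ 2\int(1-2n)P\,K(nP)=\frac{2\bar nI_c}{\lambda_P}.$$

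Choosing $t_1=1/I_c$ and $t_2=-1/I_T$ in the variational principle gives

$$
\boxed{\ \lambda_-\le\frac{\lambda_P}{1+2\bar n\,(1+I_c/I_T)}<\lambda_P .\ }\tag{22}
$$

For the dipole mode $\lambda_P=\omega_i^2$ and $I_c/I_T=f_c/f_T$. Thus, under (3), **the lowest dipole mode is out of phase at every point and lies strictly below the trap frequency.** This holds for any atom number, temperature and anisotropy, with the quantum pressure included. In the TF limit, the lowest $m=2$ mode likewise lies below $\sqrt2\,\omega_\perp$, and the lowest scissors mode lies below $(\omega_i^2+\omega_j^2)^{1/2}$.

Trial pairs of this kind were used for weakly coupled Bose-Fermi mixtures in [17]. The sign in (22) agrees with the measured dipole and $m=2$ shifts [1,2].

The rigid-displacement estimate of [6] adds to $\omega_i^2$ a positive multiple of $-\int\partial_i\rho\,\partial_in$. By (4) this term is positive in the TF limit. For an isothermal cloud that estimate therefore has the wrong sign.

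### All frequencies to first order

We evaluate $W$ on the unperturbed eigenspace at $\lambda_0$, using (11) and (12). It has three parts.

- Inside $D$ we have $n=z+O(\delta^7)$ and $\tau=1+2z+O(\delta^7)$. The condensate part is therefore $(2z-4z)\lambda_0\int\Phi^2$.
- In the thermal part, $(e^{-2\rho}-1)\,d\gamma$ acts on polynomials as a point mass $-2\kappa f_c$ at the origin, with error $O(\delta^7)$.
- Since $\int\Phi=0$, the cross term is $4\lambda_0\eta\delta\sum_i\partial_iX(0)\int\xi_i\Phi+O(\delta^6)$.

Let $\alpha_i$ be the component of $\Phi$ along the normalized function $\xi_i$. It vanishes unless $\lambda_0=\omega_i^2$. To leading order, $\eta^2\delta^2\int_E\xi_i^2=\kappa^2f_cf_T/\omega_i^2$. By (13), the shifts of $\omega^2$ are, up to $O(\kappa^{6/5})$, the eigenvalues of the quadratic form

$$
\boxed{\ 2\kappa\Big\{-f_T\lambda_0\!\int_E\!\Phi^2+f_c\left[\lambda_0X(0)^2-|\nabla X(0)|^2\right]+2\sqrt{f_cf_T}\,\sum_i\omega_i\alpha_i\,\partial_iX(0)\Big\}.\ }\tag{23}
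$$

This covers every level of every harmonic trap, including degenerate levels.

An isolated condensate level has the relative frequency shift $-\kappa f_T$. For $f_T=(T/T_c)^3$ this equals $-2\zeta(3)a/\Lambda$. The mechanism of this shift is known from static estimates [2,17].

For the two dipole modes, (23) gives the relative shifts $0$ and $-\kappa$. The first confirms Kohn's theorem. The second shows that (22) is sharp to first order.

### Gaps at avoided crossings

Let the trap frequencies depend smoothly on a parameter. Suppose that, within one symmetry class, a condensate level of degree $d$ and a thermal level cross with different slopes, and that no third level passes through the crossing.

By (13), $S_{11}-S_{22}=\lambda_1-\lambda_2+O(\delta^5)$ and $S_{12}=O(\delta^5)$. The closest approach therefore lies within $O(\delta^5)$ of the unperturbed crossing. By continuity, $S_{11}-S_{22}$ vanishes somewhere in that range. Equations (14) and (21), with $\eta^2|E|=zs^{3/2}/\Gamma(\frac52)$, give the minimal splitting:

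$$
\boxed{\ \frac{\Delta\omega}{\omega}=2\sqrt{\frac{z}{\Gamma(5/2)}}\;s^{(2d+3)/4}\,\big(|J|+o(1)\big),\qquad
J=\frac{\langle\Phi_0\,[e^VX_*]_d\rangle}{\langle\Phi_0^2\rangle^{1/2}} .\ }\tag{24}
$$

The angular brackets denote averages over $E$. The number $J$ depends only on the trap and the two modes. By (11), the prefactor is proportional to

$$f_T^{1/2}\,f_c^{(2d+3)/10}\,\kappa^{(d+4)/5}.$$

An undeformed Gaussian cloud would give $e^{-V}X_0$ in place of $e^{V}X_*$. The deformation of the cloud by the condensate thus changes the gap at leading order, however weak the interaction.

The coefficient is elementary for the quadrupole and breathing modes. Put $y_i=\omega_i\xi_i/\sqrt2$, so that $E$ becomes the unit ball. These modes are

$$
\Phi_0\propto\sum_ic_i\left(y_i^2-\tfrac15\right),\qquad c_i=\frac1{\lambda_0-2\omega_i^2},\qquad \sum_i\frac{\omega_i^2}{\lambda_0-2\omega_i^2}=1 .\tag{25}
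$$

For an even thermal mode, the second term of (20) starts at degree four. Hence $[e^VX_*]_2=X_0(0)\sum_i(1-k_i)y_i^2$. For an axially symmetric mode, $k_1$ and $k_2$ both stand for half its transverse degree. On the unit ball $\langle y_i^2y_j^2\rangle-\frac1{25}=\frac2{175}(5\delta_{ij}-1)$, and so

$$
J=\sqrt{\frac2{175}}\;X_0(0)\,\frac{(2+\sum k_i)\sum c_i-5\sum k_ic_i}{\sqrt{5\sum c_i^2-(\sum c_i)^2}} .\tag{26}
$$

As an example, take $\omega_1=\omega_2=1$ and $\omega_3^2=\beta$. At $\beta=7/9$ the breathing mode crosses the thermal mode $k=(0,0,6)$, at $\lambda_0=14/3$. Here $c\propto(7,7,6)$ and $X_0(0)^2=5/16$, so $J^2=1/189$.

### The measured $m=0$ mode

In the same axial geometry, with $\beta\ne1$, the $m=0$ mode studied in [1,2] is the lower root of

$$\frac2{\lambda-2}+\frac\beta{\lambda-2\beta}=1 .$$

Between the poles $2$ and $2\beta$ the left side falls from $+\infty$ to $-\infty$, so the root lies strictly between them.

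The root is also smaller than $\min(4,4\beta)$. For $\frac12\le\beta\le2$ this is immediate. For $\beta>2$ the left side is below one at $\lambda=4$, and for $\beta<\frac12$ it is below one at $\lambda=4\beta$.

The thermal levels of the same symmetry are $2k+2k'\beta$ with integers $k,k'\ge0$. Only $0$, $2$ and $2\beta$ can lie below $\min(4,4\beta)$. At weak coupling this mode therefore meets no thermal level in any nonspherical axial trap, and (23) moves it downward. In that regime the avoided crossings conjectured in [3] cannot produce the upward JILA shift.

### Spherical trap with a condensate of any size

Let $\omega_i=1$. We now keep $s$ fixed and arbitrary, and expand only in $\varepsilon$. Put $u=r^2/2$ and $b=l+\frac32$. By (4), $n=\varepsilon e^{-|u-s|}$ everywhere and $\rho=s-u$ in $D$, both with relative error $O(\varepsilon)$.

After $\chi$ is rescaled by $\varepsilon^{-1/2}$, the forms (9) decouple, apart from a cross term $O(\sqrt\varepsilon)$ and diagonal terms $O(\varepsilon)$. The decoupled condensate modes are [10,11]

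$$\varphi=r^lY_{lm}\,P_j^{(0,b-1)}(2u/s-1),\qquad \lambda=2j^2+2jl+3j+l .$$

For $\chi=r^lY_{lm}X(u)$ the decoupled thermal equation is

$$uX''+(b\pm u)X'+\tfrac12(\lambda\pm l)X=0,$$

with the upper signs for $u<s$ and the lower signs for $u>s$. Regularity selects Kummer's function $X=M(\frac{l+\lambda}2,b,-u)$ inside. A finite norm selects a multiple of Tricomi's function $U(\frac{l-\lambda}2,b,u)$ outside [18]. The thermal levels are the roots of the matching condition

$$
M\!\left(\tfrac{l+\lambda}2,b,-s\right)\frac{d}{ds}U\!\left(\tfrac{l-\lambda}2,b,s\right)
=U\!\left(\tfrac{l-\lambda}2,b,s\right)\frac{d}{ds}M\!\left(\tfrac{l+\lambda}2,b,-s\right).\tag{27}
$$

A crossing occurs when a condensate level satisfies (27). The Schur reduction, now with $\|W\|=O(\sqrt\varepsilon)$, gives the splitting there as

$$\frac{\Delta\omega}{\omega}=\frac{2\left|\int_Dn\varphi\chi\right|}{\left(\int_D\varphi^2\int n\chi^2\right)^{1/2}}+O(\varepsilon).$$

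By Kummer's transformation, $e^uX=M(\sigma,b,u)$ inside the condensate, where $\sigma=(l+3-\lambda)/2$. Rodrigues' formula, $j$ integrations by parts and the beta integral give

$$\int_0^1t^{b-1}P_j^{(0,b-1)}(2t-1)\,M(\sigma,b,st)\,dt=\frac{s^j(\sigma)_j}{(b)_{2j+1}}\,M(\sigma+j,\,b+2j+1,\,s),$$

where $(\cdot)_j$ is the rising factorial. With the same weight, the Jacobi polynomial has squared norm $1/(2j+b)$. Writing $I=\int_0^\infty u^{b-1}e^{-|u-s|}X^2du$, we obtain

$$
\boxed{\ \frac{\Delta\omega}{\omega}=2\sqrt{\frac{\varepsilon\,(2j+b)}{I}}\;e^{-s}s^{\,j+b/2}\,
\frac{\left|(\sigma)_j\,M(\sigma+j,\,b+2j+1,\,s)\right|}{(b)_{2j+1}}+O(\varepsilon).\ }\tag{28}
$$

The factor $(\sigma)_j$ never vanishes, because $-\sigma\ge j$ for $j\ge1$. The power $s^{j+b/2}$ agrees with (24), since $d=2j+l$.

For the breathing mode, $j=1$, $l=0$ and $\lambda=5$. The inner and outer solutions are then

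$$e^{-u}\left(1-\tfrac23u\right)\qquad\text{and}\qquad u^{-1/2}\left(8u^3-60u^2+90u-15\right).$$

With $t=2s$, condition (27) becomes

$$t^5-15t^4+60t^3-60t^2-45t-45=0 .$$

The derivative of this quintic is $5(t-3)(t^3-9t^2+9t+3)$, so its only local maximum for $t>0$ is at $t=3$. The quintic is negative at $t=0$ and at $t=3$, and hence has exactly one positive root. In the limit of small $\varepsilon$ the breathing mode thus meets a thermal level exactly once, at $s\approx4.65$. This crossing is avoided, because the Kummer factor in (28) equals one.

## 5. Summary

We have analysed the small oscillations of the two-gas model in an arbitrary harmonic trap. For locally miscible gases the spectrum is real and discrete, and the phase mode stays at zero frequency. The lowest dipole mode is out of phase and lies below the Kohn mode by at least the amount given in (22). These statements include the quantum pressure.

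In the TF limit, (23) gives all frequencies to first order, and (24) gives the gap at any isolated crossing of a condensate level with a thermal level. The exponent $(d+4)/5$ is exact whenever $J\ne0$. Equations (23) and (24) are asymptotic for a condensate much smaller than the cloud, while (27) and (28) remove that restriction for a spherical trap. The model omits damping and particle exchange, so a gap can be resolved in an experiment only if it exceeds the widths of the two modes.
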